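\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Kuz}{N_\psi\backslash G^*/N_\psi}
\newcommand{\conv}[1]{\left(|\bullet|^{#1}\psi(\bullet)\,d\bullet\right)\star}

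\begin{document}
\title{Functorial transfer in rank one by stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=H\backslash G$ be an affine homogeneous spherical variety with dual group $\SL_2$ or $\PGL_2$, where $G$ and $H$ are split. Sakellaridis showed that an explicit composition of Fourier convolutions identifies an enlarged space of Kuznetsov test measures with the space of test measures for $X\times X/G$.

We give a short proof of this theorem, for all of his varieties and every local field of characteristic zero. The two spaces are compared after a Fourier transform on the affine line. There, one of them is computed by stationary phase, and the other from a coordinate chart on $\SL_2$ or $\PGL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Comparison with the Kuznetsov formula}

The relative Langlands program \cite{SV} attaches to a spherical $G$-variety $X$ a dual group $\check G_X$ and an $L$-value $L_X$. It expects the spectrum of $X$ to come from the split group $G^*$ with the same dual group. This calls for a comparison between the relative trace formula of $X\times X/G$ and the Kuznetsov formula of $G^*$, whose test measures must be enlarged for $L_X$ to appear. When $\check G_X$ is $\SL_2$ or $\PGL_2$, the local comparison is the main theorem of Sakellaridis's paper \cite{Sa21}. Our purpose is to derive that theorem from elementary Fourier analysis.

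\subsection{The varieties}

Let $F$ be a local field of characteristic zero. The theorem concerns the following varieties $X=H\backslash G$, which come from Akhiezer's classification \cite{Ah}. We allow every $F$-form in which $G$ and $H$ are split.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
\text{type }T & X & (s_1,s_2)\\ \hline
A_n\ (n\ge1) & \GL_n\backslash\PGL_{n+1} & (\frac n2,\frac n2)\\
B_n\ (n\ge1) & \SO_{2n}\backslash\SO_{2n+1} & (n-\frac12,\frac12)\\
C_n\ (n\ge2) & \Sp_{2n-2}\times\Sp_2\backslash\Sp_{2n} & (n-\frac12,n-\frac32)\\
F_4 & \Spin_9\backslash F_4 & (\frac{11}2,\frac52)\\
G_2 & \SL_3\backslash G_2 & (\frac52,\frac12)\\ \hline\hline
\text{type }G & X & s_0\\ \hline
D_n\ (n\ge2) & \SO_{2n-1}\backslash\SO_{2n} & n-1\\
D_4'' & \Spin_7\backslash\Spin_8 & 3\\
B_3'' & G_2\backslash\Spin_7 & 3\\ \hline
\end{array}
\end{equation}
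In type $T$ one has $G^*=\PGL_2$ and $L_X=L(\mathrm{Std},s_1)L(\mathrm{Std},s_2)$. In type $G$ one has $G^*=\SL_2$ and $L_X=L(\mathrm{Ad},s_0)$.

The cases $A_1$ and $D_2$ were treated first, in \cite{Sa13,Sa22}. The proof in \cite{Sa21} reduces the general case to twisted versions of these two. It uses Knop's theory of the moment map, a resolution of $X\times X$, a horospherical degeneration, Luna's slice theorem and Mellin transforms, and then appeals to \cite{Sa13,Sa22} for the Kloosterman germs.

A second line of work uses the theta correspondence. Gan and Gomez \cite{GG} applied it to $L^2(X)$. Over non-Archimedean fields, Gan and Wan \cite{GW} recovered the transfer operator for quadrics from the Weil representation. Li \cite{Li} developed their method to prove the fundamental lemma for the classical types, quoting the theorem below from \cite{Sa21}.

\subsection{Notation and the main result}

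We write $Y$ also for the $F$-points of a smooth variety $Y$, and $\cF(Y)$, $\cS(Y)$ for its Schwartz functions and Schwartz measures. Over a non-Archimedean field, ``smooth'' means locally constant, Schwartz functions have compact support, and there is no topology. Fix a nontrivial character $\psi$ of $F$, with self-dual measure $dx$. The absolute value is the normalized one, and $d^\times x=dx/|x|$. The Fourier transform is
\[
\hat\mu(t)=\int_F\psi(-tx)\,\mu(x).
\]
It is extended to tempered distributions, and its inverse is denoted by $h\mapsto\check h$.

Let $\pi:X\times X\to X\times X\sslash G$ be the quotient map. The space
$\cS(X\times X/G):=\pi_*\cS(X\times X)$ carries the quotient topology.

Let $N\subset G^*$ be the group of matrices $n(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$. The open Bruhat cell consists of the elements
\begin{equation}\label{cell}
n(x)\begin{pmatrix}&-1\\ \xi&\end{pmatrix}n(x')\in\PGL_2,
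\qquad\text{resp.}\qquad
n(x)\begin{pmatrix}&-\zeta^{-1}\\ \zeta&\end{pmatrix}n(x')\in\SL_2 .
\end{equation}
Multiplying the elements of $\cS(G^*)$ by $\psi(-x-x')$, and pushing forward by $\xi$, resp.\ $\zeta$, gives a space $\cS(\Kuz)$ of measures on $F^\times$.

For an integer $m\ge1$, put
\[
\ell_m(v)=\begin{cases}|v|^{m-1}\log|v|&\text{if $|v|^{m-1}$ is smooth on $F$,}\\ |v|^{m-1}&\text{otherwise.}\end{cases}
\]
The enlarged space $\cS^-_{L_X}(\Kuz)$ is the sum of $\cS(\Kuz)$ and the space of measures
\begin{align}
&|\xi|^{\frac12-s_2}\left(\ell_{s_1-s_2+1}(\xi^{-1})\,C_1(\xi^{-1})+C_2(\xi^{-1})\right)d^\times\xi&&\text{in type }T,\label{infT}\\
&|\zeta|^{1-s_0}\,C(\zeta^{-1})\,d^\times\zeta&&\text{in type }G,\label{infG}
\end{align}
with $C,C_1,C_2\in\cF(F)$. These measures decay rapidly at $0$, so only the behavior at infinity is enlarged. This is the space of \cite[\S1.3]{Sa21}, up to a misprint in the position of the logarithm, for which see Remark \ref{misprint}. Its Fr\'echet topology is that of a quotient of $\cS(G^*)\oplus\cF(F)^2$, resp.\ $\cS(G^*)\oplus\cF(F)$.

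Finally, write a measure on $F^\times$ as $f=f^\times(y)\,d^\times y$. As in \cite{Sa21}, multiplicative convolution by $|x|^s\psi(x)dx$ is understood as a Fourier transform of distributions:
\begin{equation}\label{conv}
\conv{s}f=|y|^{s+1}\,\check h(y)\,d^\times y,\qquad h(u)=|u|^sf^\times(u^{-1}).
\end{equation}
Every function $h$ that occurs will be locally integrable on $F$ and tempered.

\begin{theorem}[{Sakellaridis \cite[Theorem 1.3.1]{Sa21}}]\label{main}
The quotient $X\times X\sslash G$ is an affine line, and $\pi$ has exactly two critical values. Choose the coordinate so that they are $0,1$ in type $T$ and $-2,2$ in type $G$, with the diagonal lying over $1$, resp.\ $2$. Then the formulas
\begin{align*}
\cT f&=|\xi|^{s_1-\frac12}\conv{\frac12-s_1}\conv{\frac12-s_2}f&&(\text{type }T),\\
\cT f&=|\zeta|^{s_0-1}\conv{1-s_0}f&&(\text{type }G)
\end{align*}
define a continuous linear isomorphism
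\[
\cT:\cS^-_{L_X}(\Kuz)\xrightarrow{\ \sim\ }\cS(X\times X/G).
\]
\end{theorem}

\subsection{Outline of the proof}

The last step of $\cT$ is an inverse Fourier transform. It therefore suffices to know the Fourier transforms of the elements of $\cS(X\times X/G)$, and these are easier to describe than the measures themselves. Let $\cE_m$ be the space of smooth functions on $F$ which, for large $|t|$, equal $|t|^{-m}C(t^{-1})$ with $C$ smooth on $F$. Let $\gamma(a)$ be the Weil index of the quadratic form $ax^2$.

\begin{theorem}\label{Xthm}
The Fourier transform of $\cS(X\times X/G)$ is:
\begin{itemize}
\item in type $T$, the space $\cE_{s_1-s_2+1}+\psi(-t)\,\cE_{s_1+s_2}$;
\item in type $G$, the space of smooth functions on $F$ which, for large $|t|$, equal
\begin{equation}\label{germG}
|t|^{-s_0-\frac12}\sum_\pm\psi(\mp2t)\,\gamma(\mp t)\,C_\pm(t^{-1})
\end{equation}
with $C_\pm$ smooth on $F$.
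\end{itemize}
\end{theorem}

In Section \ref{sec:geometry} we realize $X$ as a quadric or as a variety of idempotent matrices, and read off from coordinates that the singularities of $\pi$ are quadratic. Theorem \ref{Xthm} then follows by stationary phase, in Section \ref{sec:schwartz}.

Section \ref{sec:germs} treats the Kuznetsov side. For $\SL_2$, the orbital integrals are oscillatory integrals with phase $a+a^{-1}$, so the same stationary phase statement produces \eqref{germG}. For $\PGL_2$ there is one more Fourier transform to compute, and a change of variables computes it.

No result of the papers discussed in \S1.2 is used, and all local fields are handled together. We do use the list \eqref{table}. The method of \cite{Sa21} is almost independent of it, and was designed with higher rank in mind.

\subsection{Acknowledgments}

Several ideas are borrowed. The quadratic nature of the singularities was found in \cite{Sa21}, and our count of invariants in \S\ref{ssinv} adapts an argument from \cite[\S4.3]{Sa21}. For $A_1$, the factorization of the transfer into two Fourier transforms and an inversion is in \cite{Sa13}. So are the case $m=1$ of Lemma \ref{power} and the idea of viewing the Kloosterman germ as a Fourier transform. The singularity in Lemma \ref{kloosterman} is indicated in \cite[\S6.2]{Sa21}. The models of Section \ref{sec:geometry} are classical, and closely related ones appear in \cite{GG,GW,Li}. Li credits Y.~Shan with pointing out that, for the fundamental lemma, the cases $G_2$, $D_4''$, $B_3''$ reduce to quadrics. Proving stationary phase by Fourier transforming a quadratic exponential is the standard method \cite[\S7.7]{Ho}.

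\section{Structure of $X\times X/G$}\label{sec:geometry}

Over an Archimedean field, open sets are taken to be semialgebraic and maps to be Nash, over $\mathbb R$. Otherwise, maps are $F$-analytic.

\begin{definition}
Let $p$ be a regular function on a smooth variety $Y$, let $c\in F$, and let $Q$ be a nondegenerate quadratic form on a vector space $W$. We say that $p$ is \emph{modeled on $Q$ over $c$} if the set of critical $F$-points in $p^{-1}(c)$ is nonempty, and is covered by finitely many open sets $U$ admitting submersions $\sigma:U\to W$ with $p-c=Q\circ\sigma$.
\end{definition}

This section proves the following.

\begin{proposition}\label{geometry}
There are a point $x_0\in X(F)$ and a function $\pi$ with $F[X\times X]^G=F[\pi]$ such that, with $p=\pi(x_0,\cdot)$, the following hold.
\begin{enumerate}
\item $\pi$ is invariant under an algebraic group $G'$ acting transitively on $X$, with $G'(F)$ transitive on $X(F)$.
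\item In type $T$, the critical values of $p$ over $\bar F$ are $0$ and $1=p(x_0)$. Over them, $p$ is modeled on hyperbolic forms $Q_0$ and $Q_1$, of dimensions $2(s_1-s_2+1)$ and $2(s_1+s_2)$.
\item In type $G$, the critical values of $p$ over $\bar F$ are $-2$ and $2=p(x_0)$. Over $\pm2$, $p$ is modeled on the sum $Q_{\pm2}$ of $\pm x^2$ and a hyperbolic form of dimension $2s_0$.
\item Every element of $F$ is the value of $p$ at a noncritical $F$-point.
\end{enumerate}
\end{proposition}

Since $X$ is spherical of rank one, $F[X]$ is multiplicity-free, and its highest weights generate a group of rank one. By Frobenius reciprocity, $\dim M^H\le1$ for every irreducible representation $M$ of $G$. All such $M$ are defined over $F$, because $G$ is split. Over $\bar F$, the two models below are the classical algebraic versions of the spheres and of the projective spaces. In each case we determine the $F$-structure. Groups act on the left.

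\subsection{Quadrics}

\begin{lemma}\label{quadric}
Let $R$ be a nondegenerate quadratic form on $W\neq0$, and let $Y=\{(z,w): z^2+R(w)=1\}$. The function $2z$ on $Y$ has the two critical points $(\pm1,0)$, and is modeled on $\mp R$ over $\pm2$. If $R$ is isotropic, it takes every value in $F$ at a noncritical $F$-point.
\end{lemma}

\begin{proof}
The form $dz$ is proportional to $2z\,dz+dR$ exactly when $w=0$. Near $(\pm1,0)$ we have
\[
2z\mp2=\mp\frac{2}{1\pm z}\,R(w)=\mp R(\sigma),\qquad \sigma=\sqrt{\frac2{1\pm z}}\;w,
\]
with the square root close to $1$, and $\sigma$ is a local coordinate system. Finally, an isotropic $R$ takes every value $1-z^2$ at a nonzero vector.
\end{proof}

Consider the cases $B_n$, $D_n$, $A_1$, $C_2$, $G_2$, $D_4''$ and $B_3''$. Here $G$ has an irreducible orthogonal representation $(V,q)$, of dimension $2n+1$, $2n$, $3$, $5$, $7$, $8$ and $8$ respectively, in which $X_{\bar F}$ is a nonzero level set of $q$. The line $V^H$ is defined over $F$. Choose a nonzero rational vector $x_0$ on it, and scale $q$ so that $q(x_0)=1$. Then $X=\{q=1\}$ over $F$. This is the variety $Y$ of the lemma, with $R=q|_{x_0^\perp}$. By Witt's theorem, the full orthogonal group $G'$ of $q$ has the transitivity required in (1). Let
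\[
B(x,y)=q(x+y)-q(x)-q(y),\qquad\text{so that } B(x_0,\cdot)=2z.
\]

In type $G$, take $\pi=B$. A split maximal torus of $G$ has no zero weight on $V$, so $q$ is hyperbolic. Hence $R$ is the sum of $-x^2$ and a hyperbolic form of dimension $\dim V-2=2s_0$.

In type $T$, take $\pi=(B+2)/4$. A split maximal torus of $H$ is maximal in $G$, and its zero weight space on $V$ is the line $Fx_0$. Hence $R$ is hyperbolic. In these cases $s_2=\frac12$, and $\dim R=2(s_1+s_2)=2(s_1-s_2+1)$.

Statements (2)--(4) now follow from the lemma.

\subsection{Idempotents}

There remain the cases $A_n$ ($n\ge2$), $C_n$ ($n\ge3$) and $F_4$. Let $D$ be the split composition algebra of dimension $2$, $4$, $8$, and let $r=n+1$, $n$, $3$, respectively. Thus $r\ge3$, and
\begin{equation}\label{dims}
\dim D=2(s_1-s_2+1),\qquad (r-1)\dim D=2(s_1+s_2).
\end{equation}
The norm $\mathrm n(a)=a\bar a$ is a hyperbolic form on $D$. The group $G$ acts by automorphisms on the Jordan algebra $J$ of Hermitian $r\times r$ matrices over $D$. The traceless part $V$ of $J$ is irreducible, and over $\bar F$
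\begin{equation}\label{idem}
X=\{e\in J: e^2=e,\ \tr e=1\}.
\end{equation}

If $H_{\bar F}$ is the stabilizer of $e$, then $J^H_{\bar F}$ is spanned by $1$ and $e$. Its idempotents are $0,e,1-e,1$, of traces $0,1,r-1,r$. So $e$ is Galois-fixed, and \eqref{idem} holds over $F$.

The group $G(F)$ is transitive on $X(F)$. For $A_n$ and $C_n$ this is linear algebra: the points are the rank-one projections of $F^r$, resp.\ the orthogonal projections onto nondegenerate planes of the symplectic space $F^{2r}$. For $F_4$ it is the theorem that all primitive idempotents of the split Albert algebra are conjugate under its automorphism group \cite[\S5.8]{SpV}, \cite[Ch.~IX]{Ja}. We take
\[
G'=G,\qquad \pi(e,e')=\tfrac12\tr(ee'+e'e),\qquad x_0=\operatorname{diag}(1,0,\dots,0),
\]
so that $p(e)=e_{11}$.

Since the trace is $1$, the open sets $U_i=\{e_{ii}\ne0\}$ cover $X$.

\begin{lemma}
Put $\Sigma(v)=\sum_j\mathrm n(v_j)$. The formula $e_{jk}=v_j\bar v_k/\Sigma(v)$ identifies $U_i$ with $\{v\in D^r: v_i=1,\ \Sigma(v)\neq0\}$.
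\end{lemma}

\begin{proof}
The entries of $v$ generate an associative algebra, since any two octonions do. Hence the formula defines an idempotent of trace $1$. The inverse map is $v_j=e_{ji}/e_{ii}$, provided that
\begin{equation}\label{minors}
e_{ii}e_{jk}=e_{ji}e_{ik}\quad\text{on }U_i.
\end{equation}
For $A_n$ and $C_n$, this holds because the rank of $e$, as a matrix over $F$, equals the size of its invertible block $e_{ii}$. For $r=3$ and distinct $i,j,k$, it is the $(j,k)$-entry of $e^2=e$. The diagonal entries of $e^2=e$ say that any two of the three numbers $\mathrm n(e_{ij})-e_{ii}e_{jj}$ have sum zero. So all three vanish, which is \eqref{minors} for $j=k$.
\end{proof}

In every chart, $p=\mathrm n(v_1)/\Sigma(v)$. On $U_1=\{p\ne0\}$ put $w=(v_2,\dots,v_r)$ and $Q_1(w)=\sum_{j\ge2}\mathrm n(v_j)$. Then $p=(1+Q_1(w))^{-1}$. Its only critical point is $w=0$, and it takes every nonzero value at some $w\neq0$. On $U_i$ with $i\ne1$, put $w=v_1$ and $Q_0=\mathrm n$. In both situations
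\[
p-c=u\cdot Q_c(w),
\]
where $c=1$, resp.\ $0$, and $u=\mp1/\Sigma$ is a unit. So the critical points over $c$ are those with $w=0$. In particular, on $U_2$ the point $(v_1,1,0,\dots,0)$ with $\mathrm n(v_1)=0$ lies over $0$, and is critical precisely when $v_1=0$. This gives (4) and the list of critical values.

Write the hyperbolic form $Q_c$ as a pairing $\langle w',w''\rangle$, and put $\sigma=(uw',w'')$. Then $p-c=Q_c\circ\sigma$. The map $\sigma$ is a submersion along $w=0$, hence on a Zariski open neighborhood. Together with \eqref{dims}, this proves (2).

\subsection{The ring of invariants}\label{ssinv}

As $F[X\times X]^G=F[X]^H$, it remains to show that $F[X]^H=F[p]$. In both models, the self-dual representation $V$ occurs in $F[X]$, and $p\in F\oplus V$. The highest weight $\lambda$ of $V$ is an indivisible character of the maximal torus: it is the first coordinate for orthogonal groups, the highest root for $\PGL_{n+1}$, and a fundamental weight otherwise. Therefore all highest weights of $F[X]$ are of the form $k\lambda$, $k\in\mathbb Z_{\ge0}$.

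The sum of the constituents with $k\le j$ has at most $j+1$ independent $H$-invariants. It contains the independent invariants $1,p,\dots,p^j$, so these span them. This completes the proof of Proposition \ref{geometry}.

\section{Schwartz measures}\label{sec:schwartz}

\subsection{Generalities}

The \emph{jet} of a smooth function at a point is its real Taylor series if $F$ is Archimedean, and its value otherwise. We write a jet at $0\in F$ as $\sum c_\alpha x^\alpha$. For $F=\mathbb C$ this means $\alpha=(j,k)$ and $x^\alpha=x^j\bar x^k$. For non-Archimedean $F$, only $\alpha=0$ occurs.

We use four standard facts. The first three are elementary in the non-Archimedean case.

\begin{enumerate}
\item[(S1)] For $U\subset Y$ open, $\cF(U)$ consists of the elements of $\cF(Y)$ with zero jet at every point outside $U$. For a finite open cover, $\cF(Y)=\sum\cF(U_i)$. The same holds for measures \cite[\S\S4.4, 5.4]{AG08}.
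\item[(S2)] Pushforward by a submersion $Y\to Y'$ maps $\cS(Y)$ into $\cS(Y')$, and onto it if the map is surjective on $F$-points \cite[Appendix B]{AG09}.
\item[(S3)] (Borel's lemma.) Every jet is that of a smooth function with compact support in a prescribed neighborhood of the point \cite[\S1.2]{Ho}.
\item[(S4)] (Weil's formula \cite[nos.~14, 25]{We}.) Let $Q$ be a nondegenerate quadratic form on a space $W$ of dimension $d$. Let $\Phi\mapsto\tilde\Phi$ be the Fourier transform on $\cF(W)$ defined by $\psi$ and the polar form of $Q$, with the self-dual measure. For $t\in F^\times$,
\begin{equation}\label{weil}
\int_W\Phi(w)\,\psi(-tQ(w))\,dw=\gamma(-tQ)\,|t|^{-\frac d2}\int_W\tilde\Phi(w)\,\psi(t^{-1}Q(w))\,dw .
\end{equation}
The index $\gamma$ has modulus one and depends only on the Witt class of the form.
\end{enumerate}

In particular, $\cF(F^\times)$ consists of the elements of $\cF(F)$ with zero jet at $0$. It is stable under $t\mapsto t^{-1}$, and under multiplication by $|t|^s$, by $\psi(ct^{\pm1})$ and by $\gamma(-tQ)$; the last depends only on the square class of $t$.

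We fix a smooth function $\rho$ on $F$, equal to $1$ near $0$, with compact support in $\{|x|<1\}$.

\subsection{Stationary phase}

Let $\cE(Q)$ be the space of smooth functions on $F$ which, for large $|t|$, equal
\[
\gamma(-tQ)\,|t|^{-\frac d2}\,C(t^{-1})
\]
with $C$ smooth on $F$. By the preceding remarks, $\cF(F)$ is the subspace of $\cE(Q)$ where $C$ has zero jet at $0$. Thus \emph{an element of $\cE(Q)$ is determined modulo $\cF(F)$ by the jet of $C$.} If $Q$ is hyperbolic of dimension $2m$, then $\cE(Q)=\cE_m$.

\begin{proposition}\label{phase}
Let $p$ be a regular function on a smooth variety $Y$. Assume that its set of critical values on $Y(F)$ is finite and nonempty, and that $p$ is modeled on a form $Q_c$ over each such value $c$. Put $\cE(p)=\sum_c\psi(-ct)\,\cE(Q_c)$, and let $dy$ be a positive smooth (Nash) measure on $Y$.
\begin{enumerate}
\item For $\phi\in\cF(Y\times F)$, the function
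\[
I_\phi(t)=\int_Y\phi(y,t^{-1})\,\psi(-tp(y))\,dy
\]
agrees for large $|t|$ with an element of $\cE(p)$.
\item $\{\widehat{p_*\mu}:\mu\in\cS(Y)\}+\cF(F)=\cE(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (S1) we may assume that $\phi\in\cF(U\times F)$, where on $U$ either $p$ is a submersion, or $p=c+Q_c\circ\sigma$ for a submersion $\sigma$.

In the first case, push forward by $p\times\mathrm{id}$, and take the Fourier transform in the first variable. This gives $I_\phi(t)=\Psi(t,t^{-1})$ with $\Psi\in\cF(F^2)$, so $I_\phi\in\cF(F^\times)$.

In the second case, pushing forward by $\sigma\times\mathrm{id}$ gives a function $\Phi\in\cF(W\times F)$. By \eqref{weil},
\[
I_\phi(t)=\psi(-ct)\,\gamma(-tQ_c)\,|t|^{-\frac d2}\,C(t^{-1}),\qquad
C(u)=\int_W\tilde\Phi(w,u)\,\psi(uQ_c(w))\,dw,
\]
and $C$ is smooth.

(2) For $\mu=\varphi\,dy$, the function $\widehat{p_*\mu}$ is smooth, and equals $I_{\varphi\otimes\rho}$ for large $|t|$. So it lies in $\cE(p)$.

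Conversely, fix $c$ and a pair $(U,\sigma)$ such that $U$ contains a critical point. Then $\sigma(U)$ is a neighborhood of $0\in W$. By (S2), every $\Phi\,dw$ with $\Phi\in C_c^\infty(\sigma(U))$ is of the form $\sigma_*\mu$. It therefore suffices to show that the jet of
\[
C(u)=\int_W\tilde\Phi(w)\,\psi(uQ_c(w))\,dw
\]
can be prescribed. Its coefficient of $u^\alpha$ is a nonzero constant times $\int\tilde\Phi\,Q_c^\alpha$. This is a nonzero linear form in the Taylor coefficients of $\Phi$ at $0$ of degree $2\alpha$ (bidegree, if $F=\mathbb C$). Different $\alpha$ involve disjoint sets of coefficients, so (S3) concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Xthm}}\label{ssXthm}

By Proposition \ref{geometry}(1), the map
\[
G'\times X\to X\times X,\qquad (g,y)\mapsto(gx_0,gy),
\]
is smooth, and surjective on both $\bar F$-points and $F$-points. Its composition with $\pi$ is $(g,y)\mapsto p(y)$. Hence $\pi$ and $p$ have the same critical values, which proves the geometric assertions of Theorem \ref{main}. Moreover, (S2) gives
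\[
\cS(X\times X/G)=p_*\cS(X).
\]
This space contains $\cS(F)$, by (S2) and Proposition \ref{geometry}(4). By Proposition \ref{phase}(2), its Fourier transform is therefore $\cE(p)$. Inserting the forms $Q_c$ of Proposition \ref{geometry} gives Theorem \ref{Xthm}. \qed

\section{Determination of the Kuznetsov germs}\label{sec:germs}

\subsection{Orbital integrals in coordinates}

\begin{lemma}\label{coordinates}
As $f$ ranges over $\cS(\Kuz)$, the function $f^\times(v^{-1})$ ranges over the sum of $\cF(F^\times)$ and the space of functions
\begin{align}
&|v|^{-1}\int_{F^\times}\phi(a,v^{-1})\,\psi\bigl(-v(a+a^{-1})\bigr)\,d^\times a,&&\phi\in\cF(F^\times\times F),\label{KSL}\\
&\int_F\phi(y,vy^2)\,\psi(-y^{-1}-vy)\,dy,&&\phi\in\cF(F\times F^\times),\label{KPGL}
\end{align}
for $G^*=\SL_2$ and $G^*=\PGL_2$, respectively.
\end{lemma}

\begin{proof}
For $g$ in the open cell \eqref{cell} we have $x+x'=\tr(g)/g_{21}$, and $\zeta=g_{21}$, resp.\ $\xi=g_{21}^2/\det g$. Apply (S1) to the cover of $G^*$ by $\{g_{21}\ne0\}$ and $\{g_{11}\neq0\}$. The first set is $N\times F^\times\times N$, and contributes exactly $\cF(F^\times)$. On the second we use the coordinates
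\[
g=\begin{pmatrix}a&\\ \zeta&a^{-1}\end{pmatrix}n(b),\qquad\text{resp.}\qquad g=\begin{pmatrix}1&\\ y&\tau\end{pmatrix}n(b),
\]
with $a,\tau\in F^\times$ and $\zeta,y,b\in F$. In them,
\[
x+x'=\frac{a+a^{-1}}{\zeta}+b,\qquad\text{resp.}\qquad x+x'=\frac{1+\tau}{y}+b,\quad \xi=\frac{y^2}\tau .
\]
Integrating in $b$ against $\psi(-b)$ leaves an arbitrary Schwartz measure $\phi(a,\zeta)\,d^\times a\,d\zeta$, resp.\ $\phi(y,\tau)\,dy\,d^\times\tau$. Now substitute $\zeta=v^{-1}$, resp.\ $\tau=vy^2$.
\end{proof}

\subsection{Two Fourier transforms}

This subsection is needed only for $\PGL_2$. The first lemma deals with the measures \eqref{infT}, and the second with the integrals \eqref{KPGL}.

\begin{lemma}\label{power}
For every integer $m\ge1$, the inverse Fourier transform of $\cF(F)+\ell_m\cF(F)$ is $\cE_m$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_m$. For $a\in F^\times$, the difference $\ell(av)-|a|^{m-1}\ell(v)$ is a real polynomial (a constant, if $F$ is non-Archimedean). Its Fourier transform is thus supported at $0$. Hence the restriction of $\check\ell$ to $F^\times$ is homogeneous, equal to $\kappa|y|^{-m}$ for some constant $\kappa$. Since $\ell$ is not smooth, $\check\ell$ is not supported at $0$, so $\kappa\ne0$.

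For $\Phi\in\cF(F)$, the inverse transform of $\ell\Phi$ is the additive convolution $\check\ell*\check\Phi$, a smooth function. To evaluate it at a point $y$ with $|y|\ge1$, write
\[
\check\Phi(z)=\rho(z/y)\,\check\Phi(z)+(1-\rho(y))\,(1-\rho(z/y))\,\check\Phi(z).
\]
On the support of the second term, $|y|$ and $|z/y|$ are bounded below. That term is therefore a Schwartz function of $(y,z)\in F^2$, and contributes a Schwartz function of $y$. The first term is supported away from $z=y$, so it contributes
\[
|y|^{-m}C(y^{-1}),\qquad C(u)=\kappa\int_F\rho(uz)\,|1-uz|^{-m}\,\check\Phi(z)\,dz .
\]
The function $C$ is smooth, which proves one inclusion.

All Taylor coefficients of $|1-x|^{-m}$ at $0$ are positive. So the coefficient of $u^\alpha$ in $C$ is a nonzero constant times $\int z^\alpha\check\Phi(z)\,dz$, hence a nonzero constant times the coefficient of $v^\alpha$ in $\Phi$. By (S3), every jet of $C$ occurs, which proves the other inclusion.
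\end{proof}

\begin{lemma}\label{kloosterman}
Let $\nu\ge0$, and let $\mathcal K_\nu$ be the space of functions
\[
K_\phi(v)=\int_F|y|^\nu\,\phi(y,vy^2)\,\psi(-y^{-1}-vy)\,dy,\qquad\phi\in\cF(F\times F^\times).
\]
The inverse Fourier transform of $\cF(F)+\mathcal K_\nu$ is
\[
\cF(F)+\psi(-z^{-1})\,|z|^\nu\,\cF(F).
\]
\end{lemma}

\begin{proof}
Extend $\phi$ by zero to $F^2$, and write $\phi(y,\tau)=\int\Psi(y,\eta)\,\psi(-\tau\eta)\,d\eta$ with $\Psi\in\cF(F^2)$. Substituting, we see that $K_\phi$ is the Fourier transform of the pushforward of
\[
|y|^\nu\,\psi(-y^{-1})\,\Psi(y,\eta)\,dy\,d\eta\qquad\text{under}\qquad z=y(1+y\eta).
\]
The map $z:F^2\to F$ is a submersion, because $dz=(1+2y\eta)\,dy+y^2d\eta$.

Split $\Psi$ as $(1-\rho(y\eta))\Psi+\rho(y\eta)\Psi$. The first term lies in $\cF(F^\times\times F)$, so by (S2) it contributes an element of $\cF(F)$. On the support of the second, $1+y\eta$ stays in a compact subset of $F^\times$, and
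\[
\frac1y=\frac1z+\frac{\eta}{1+y\eta}.
\]
So the second term contributes $\psi(-z^{-1})|z|^\nu C_\phi(z)$, where
\begin{equation}\label{Cphi}
C_\phi(z)\,dz=z_*\left(\frac{\rho(y\eta)}{|1+y\eta|^{\nu}}\;\psi\Bigl(\frac{-\eta}{1+y\eta}\Bigr)\,\Psi(y,\eta)\,dy\,d\eta\right).
\end{equation}
By (S2), $C_\phi\in\cF(F)$. This proves one inclusion.

If $C\in\cF(F)$ has zero jet at $0$, then $\psi(-z^{-1})|z|^\nu C\in\cF(F)$. For the other inclusion it is thus enough to show that every jet of $C_\phi$ occurs. On the support of $\rho(y\eta)$, the fiber $z=0$ is the line $y=0$, along which $dz=dy$. Hence
\[
C_\phi(0)=\int_F\psi(-\eta)\,\Psi(0,\eta)\,d\eta=\phi(0,1).
\]
More generally, if $\phi=y^\alpha\phi'$, then inserting $y^\alpha=z^\alpha(1+y\eta)^{-\alpha}$ in \eqref{Cphi} gives $C_\phi=z^\alpha C'$, with $C'$ smooth and $C'(0)=\phi'(0,1)$.

Now take $\phi=A(y)\,\rho(\tau-1)$ with $A\in C_c^\infty(F)$. By Taylor's formula and the above, if the jet of $A$ has no terms of degree $<k$, then the jets of $A$ and $C_\phi$ agree in degrees $\le k$. So $A\mapsto C_\phi$ induces a triangular map on jets with identity diagonal, which is bijective. We conclude by (S3).
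\end{proof}

\subsection{Completion of the proof of the main theorem}

The geometric assertions were proved in \S\ref{ssXthm}. Let $f$ range over $\cS^-_{L_X}(\Kuz)$.

\medskip\noindent\emph{Type $G$.}
Put $f_1(t)=|t|^{1-s_0}f^\times(t^{-1})$. By \eqref{conv}, $\cT f=\check f_1(\zeta)\,d\zeta$. We must therefore show that $f_1$ ranges over the space described in Theorem \ref{Xthm}.

By \eqref{infG} and \eqref{KSL}, $f_1$ ranges over the sum of $\cF(F)$ and the space of functions $|t|^{-s_0}I_\phi(t)$. Here $I_\phi$ is the integral of Proposition \ref{phase} for the function $a+a^{-1}$ on $Y=F^\times$. These functions are smooth on $F$, with zero jet at $0$, because $\phi$ decays rapidly in its second variable.

Writing $a^{\pm1}=z\pm w$ identifies $a+a^{-1}$ with the function $2z$ on the quadric $z^2-w^2=1$. By Lemma \ref{quadric}, it is modeled on $\pm w^2$ over $\pm2$. Part (1) of Proposition \ref{phase} now says that $|t|^{-s_0}I_\phi$ has the form \eqref{germG} for large $|t|$. Part (2) says that, up to $\cF(F)$, every expression \eqref{germG} occurs, already for $\phi$ of the form $\varphi\otimes\rho$. Since $f\mapsto f_1$ is injective, $\cT$ is a bijection onto $\cS(X\times X/G)$.

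\medskip\noindent\emph{Type $T$.}
Put $m=s_1-s_2+1$ and $\nu=2s_2-1\ge0$, so that $m+\nu=s_1+s_2$. Applying \eqref{conv} twice gives $\cT f=\check f_3(\xi)\,d\xi$, where
\[
f_1(v)=|v|^{-\frac\nu2}f^\times(v^{-1}),\qquad f_2=\check f_1,\qquad f_3(t)=|t|^{-m}f_2(t^{-1}).
\]
For $\tau=vy^2$ we have $|v|^{-\nu/2}=|y|^\nu|\tau|^{-\nu/2}$, and multiplication by $|\tau|^{-\nu/2}$ is an automorphism of $\cF(F\times F^\times)$. So, by \eqref{infT} and \eqref{KPGL}, $f_1$ ranges over
\[
\cF(F)+\ell_m\cF(F)+\mathcal K_\nu .
\]
By Lemmas \ref{power} and \ref{kloosterman}, $f_2$ then ranges over the space of bounded functions
\[
\cE_m+\psi(-z^{-1})\,|z|^\nu\,\cF(F).
\]
The involution $f_2\mapsto f_3$ preserves $\cE_m$, since it exchanges the conditions at $0$ and at $\infty$. It carries the second summand to the functions
\[
\psi(-t)\,|t|^{-s_1-s_2}\,C(t^{-1}),\qquad C\in\cF(F),
\]
which together with $\cF(F)$ span $\psi(-t)\,\cE_{s_1+s_2}$. Thus $f_3$ ranges over $\cE_m+\psi(-t)\,\cE_{s_1+s_2}$, the space of Theorem \ref{Xthm}. Each step is injective, so $\cT$ is again a bijection.

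\medskip\noindent\emph{Continuity.}
Let $F$ be Archimedean. In both types, $f\mapsto f_1$ is continuous into $L^1(F,(1+|v|)^{-1}dv)$, hence into tempered distributions. This is clear on the summands \eqref{infT} and \eqref{infG}. If $f$ comes from a measure $\omega\in\cS(G^*)$, the norm of $f_1$ is at most
\[
\int_{G^*}|\xi|^{s_2-\frac12}\,|\omega|,\qquad\text{resp.}\qquad\int_{G^*}|\zeta|^{s_0-1}\,|\omega|.
\]
This is a continuous seminorm, because $\xi$ and $\zeta$ are regular functions and the exponents are nonnegative.

On the other side, $\mu\mapsto\hat\mu$ is continuous from $\cS(X\times X/G)$ to bounded continuous functions. The relation $\mu=\cT f$ is equivalent to the identity
\[
\check f_1(z)=|z|^{-m}\hat\mu(z^{-1})\quad(\text{type }T),\qquad f_1=\hat\mu\quad(\text{type }G)
\]
of distributions on $F^\times$. So $\cT$ is a bijection of Fr\'echet spaces with closed graph, and is therefore continuous, with continuous inverse. This proves Theorem \ref{main}. \qed

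\begin{remark}\label{misprint}
In the logarithmic case, \eqref{infT} attaches the logarithm to $|\xi|^{\frac12-s_1}$. The formula displayed in \S1.3 of the arXiv version of \cite{Sa21} attaches it to $|\xi|^{\frac12-s_2}$. The two agree when $s_1=s_2$, which covers all non-Archimedean logarithmic cases. When $s_1>s_2$, the displayed formula must be a misprint. Indeed, it would allow $f_1=\rho(v)\log|v|$. By the proof of Lemma \ref{power}, $f_2$ would then be asymptotic to $\kappa|z|^{-1}$ at infinity, and $f_3$ to $\kappa|t|^{s_2-s_1}$ at zero. An unbounded function is not the Fourier transform of a finite measure.
\end{remark}

\appendix
\section{Index of notation}

\begin{description}
\item[$\cE_m$, $\cE(Q)$, $\cE(p)$] Spaces of smooth functions on $F$ with prescribed behavior at infinity, \S1.4 and \S3.2.
\item[$\cF(Y)$, $\cS(Y)$] Schwartz functions and Schwartz measures, \S1.3.
\item[$f^\times$] The density of a measure $f$ with respect to $d^\times y$, \S1.3.
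\item[$\gamma$] The Weil index, \S3.1.
\item[$\ell_m$] The function $|v|^{m-1}$, multiplied by $\log|v|$ if it is smooth, \S1.3.
\item[$\pi$, $p$, $Q_c$] The invariant on $X\times X$, its restriction to $\{x_0\}\times X$, and the quadratic forms modeling it, Proposition \ref{geometry}.
\item[$\rho$] A fixed cutoff function at $0\in F$, \S3.1.
\end{description}

\begin{thebibliography}{AG09}

\bibitem[Ah]{Ah} D.~Ahiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem[AG08]{AG08} A.~Aizenbud and D.~Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. IMRN (2008), no.~5.

\bibitem[AG09]{AG09} A.~Aizenbud and D.~Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. \textbf{149} (2009), 509--567.

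\bibitem[GG]{GG} W.~T. Gan and R.~Gomez, \emph{A conjecture of Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties}, arXiv:1111.6694.

\bibitem[GW]{GW} W.~T. Gan and X.~Wan, \emph{Relative character identities and theta correspondence}, arXiv:1905.13502.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Ja]{Ja} N.~Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{39}, 1968.

\bibitem[Li]{Li} Z.~Li, \emph{Fundamental lemma for rank one spherical varieties of classical types}, arXiv:2511.05377.

\bibitem[Sa13]{Sa13} Y.~Sakellaridis, \emph{Beyond endoscopy for the relative trace formula I: local theory}, arXiv:1207.5761.

\bibitem[Sa21]{Sa21} Y.~Sakellaridis, \emph{Functorial transfer between relative trace formulas in rank one}, Duke Math. J. \textbf{170} (2021), 279--364; arXiv:1808.09358.

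\bibitem[Sa22]{Sa22} Y.~Sakellaridis, \emph{Transfer operators and Hankel transforms between relative trace formulas, I: character theory; II: Rankin--Selberg theory}, arXiv:1804.02383 and arXiv:1805.04640.

\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[SpV]{SpV} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem[We]{We} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}
\end{document}
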